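# All nonlocal symmetries in the Lax covering, and exact solutions, of the (2+1)-dimensional generalised variable coefficient shallow water wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nonlocal symmetries, of arbitrary order, of the (2+1)-dimensional generalised variable coefficient shallow water wave (SWW) equation in the covering defined by its nonisospectral Lax pair. The covering contains the eigenfunctions and all their spectral derivatives at finitely many constant or moving spectral parameters, together with the potentials generated at infinity. Every symmetry is a sum of residues, determined by squared eigenfunction data and a rational vector field on a plane. Symmetries other than squared eigenfunctions occur at a moving parameter only if it is algebraic. All the symmetries are localized, and their Lie algebra is computed. As an illustration, we give soliton-cnoidal waves with arbitrary coefficients and a moving soliton parameter.

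**Keywords:** Schwarzian form; Nonlocal symmetry; Localization; Interaction solution.

## 1. Introduction

Symmetries are a basic source of exact solutions of nonlinear partial differential equations [1]. An integrable equation has many more of them once they may depend on nonlocal variables, such as the eigenfunctions of a Lax pair [2]. Lou and his collaborators showed how to localize such symmetries in a closed system and obtain finite transformations and interaction solutions [3,4]. The method has since been applied to many equations, also with several eigenfunctions at once [5,6,7].

Xin, Zhang, Xia and Liu [8] applied it to the variable coefficient SWW equation. Using a first order ansatz in one eigenfunction $\psi$ with spectral parameter zero, they found the symmetry $\psi^2$. They localized it with one potential and obtained soliton-cnoidal waves for constant coefficients.

The equation is a form of the Calogero–Bogoyavlenskii–Schiff equation [9,10], for which further symmetries are known. Li and Zhang [11] constructed infinite families. Ikeda and Takasaki [12] related its hierarchy to a toroidal Lie algebra with derivations. Krasil'shchik and Morozov [13] found the contact symmetries, two families of recursion operators, a hierarchy of higher symmetries, and the squared eigenfunction symmetry for a two-parameter family of moving spectral parameters. Similar generating formulas are known for the KdV equation [14] and the self-dual Yang–Mills equations [15]. These works construct symmetries, and we know of no proof that a list of nonlocal symmetries of this equation is complete.

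Here we solve the determining equations with no ansatz and no bound on the order. The residue formula we arrive at is of the familiar dressing type [12,15,16], and linearizing a symmetry is an idea from the symmetry approach [17]. The new results are the completeness of the formula, the rationality condition on its data, and the full symmetry algebra of the covering.

In Sec. 2 we set up the Schwarzian form and the nonlocal variables. In Sec. 3 all nonlocal symmetries are found (Theorem 1). In Sec. 4 they are localized (Theorem 2). Sec. 5 treats reductions and exact solutions, and Sec. 6 is a summary.

## 2. Schwarzian form of the generalised variable coefficient SWW equation

The equation studied in [8] is
$$u_{xt}+2au_xu_{xy}+au_yu_{xx}+bu_{xy}+\tfrac12\rho a\,u_{xxxy}=0, \tag{1}$$
where $a(t)\ne0$ and $b(t)$ are given functions and $\rho\neq0$ is a constant. Put
$$u=-\rho\,q\Big(x,\;y-\int b\,dt,\;\frac{\rho}{2}\int a\,dt\Big), \tag{2}$$
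and call the arguments of $q$ again $x,y,t$. Then (1) becomes
$$v_t=Mw,\qquad v=q_x,\quad w=q_y,\quad M=-D_x^3+4vD_x+2v_x. \tag{3}$$
The change (2) is invertible, so everything below applies to (1).

Let $\lambda$ be an independent variable, and set
$$X=D_t-4\lambda D_y,\qquad M_\lambda=M-4\lambda D_x,\qquad Z_\lambda=X-2wD_x+2w_x .$$
The Lax pair of (3) is [9,10]
$$\psi_{xx}=(v-\lambda)\psi,\qquad X\psi=2w\psi_x-w_x\psi. \tag{4}$$
The ratio $\Phi$ of two solutions satisfies the Schwarzian system
$$\{\Phi;x\}=2(\lambda-v),\qquad X\Phi=2w\Phi_x, \tag{5}$$
where $\{\Phi;x\}=\Phi_{xxx}/\Phi_x-\frac32(\Phi_{xx}/\Phi_x)^2$. Conversely, $\psi=\Phi_x^{-1/2}$ solves (4).

Let $\mathcal O$ be the ring of germs of holomorphic functions of $(y,t)$ at a point $(y_0,t_0)$. Fix $\lambda_1,\dots,\lambda_N\in\mathcal O$, $N\ge0$, with distinct values at that point and with
$$\lambda_{i,t}=4\lambda_i\lambda_{i,y}.$$
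Constants are allowed. We expand $\Phi$ at each point $p\in\{\lambda_1,\dots,\lambda_N,\infty\}$.

At $p=\lambda_i$ we put $\Phi^p=\sum_{k\ge0}\Phi^i_k(\lambda-\lambda_i)^k$. Dropping the index $i$ on $\Phi$, the second equation of (5) reads
$$\Phi_{k,t}=4\lambda_i\Phi_{k,y}+4\Phi_{k-1,y}-4k\lambda_{i,y}\Phi_k+2w\Phi_{k,x}. \tag{6}$$

At $p=\infty$ we put $\Phi^\infty=\sqrt\lambda\,J$, where $J=x+\sum_{n\ge1}J_n\lambda^{-n}$ and $J_1=-q/2$. We require $e^{2\sqrt{-\lambda}J}$ to solve (5), that is,
$$\{\Phi;x\}+2\Phi_x^2=2(\lambda-v),\qquad X\Phi=2w\Phi_x. \tag{7}$$
The first equation determines $J_{n,x}=h_n$ as a differential polynomial in $v$ of order $2n-2$, with $h_1=-v/2$. The second gives
$$J_{n,t}=4J_{n+1,y}+2wh_n. \tag{8}$$
We write $G=1/J_x=\sum_{n\ge0}G_n\lambda^{-n}$. Here $G_0=1$, $G_1=v/2$, and $G_n$ has order $2n-2$ in $v$.

In both (5) and (7), a variation $R\Phi_x$ of $\Phi$ changes the left side of the first equation by $-M_\lambda R$. For $R=2w$ this equals $X(2\lambda-2v)$ by (3), which gives the compatibility of the two equations. At infinity one also uses that the linearization with respect to $\Phi_x$ is injective on Laurent series.

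The **Lax covering** has the independent coordinates
$$x,\ y,\ t,\qquad D_x^mD_y^jv,\qquad D_y^jJ_n,\qquad D_y^jD_x^l\Phi^i_k\quad(l=0,1,2). \tag{9}$$
Fix a point over $(y_0,t_0)$ at which all $\Phi^i_{0,x}\neq0$. Let $\mathcal F$ be the ring of germs at this point of holomorphic functions of finitely many coordinates. It is an integral domain on which the total derivatives act and commute.

By (8) and induction, $D_y^jD_t^kq=-2\cdot4^kD_y^{j+k}J_{k+1}+\cdots$, where the dots involve only derivatives of $v$ and the $D_y^lJ_n$ with $n\le k$, $l\ge n-1$. Hence the local functions are exactly the functions of $x,y,t$, the $D_x^mD_y^jv$, and the $D_y^lJ_n$ with $l\ge n-1$.

We write $\mathcal F(\lambda)$ and $\mathcal O(\lambda)$ for the rational functions of $\lambda$ over these rings whose denominators are products of the $\lambda-\lambda_i$. Total derivatives of Laurent series are taken at fixed $\lambda$, so they commute with residues. As usual, $\operatorname{Res}_\infty\sum c_n\lambda^n\,d\lambda=-c_{-1}$.

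## 3. Nonlocal symmetries of the generalised variable coefficient SWW equation

A nonlocal symmetry of (3), called a shadow in [2], is a solution $\sigma\in\mathcal F$ of the linearized equation
$$\ell\sigma:=\sigma_{xt}-M\sigma_y-4w_x\sigma_x-2w\sigma_{xx}=0. \tag{10}$$
Direct expansion gives, on (3),
$$\ell=D_xZ_\lambda-D_yM_\lambda,\qquad M_\lambda Z_\lambda=(X-2wD_x-4w_x)M_\lambda. \tag{11}$$

Consider a variation $\delta q=\sigma$, $\delta\Phi^p=R_p\Phi^p_x$, where $R_p$ is regular at each finite $p$ and $R_\infty=-\sigma/(2\lambda)+O(\lambda^{-2})$. It extends by the chain rule to a derivation commuting with the total derivatives exactly when it solves the linearization of (5) and (7):
$$M_\lambda R_p=2\sigma_x,\qquad Z_\lambda R_p=2\sigma_y. \tag{12}$$
In that case (11) implies (10).

### 3.1. A residue formula

A *current* at $\lambda_i$ is an expression $f(\Phi)=f_0+f_1\Phi+f_2\Phi^2$ whose coefficients are Laurent series in $\lambda-\lambda_i$ over $\mathcal O$. A current at $\infty$ is $f=\sqrt\lambda\,f_0$, where $f_0$ is a Laurent series in $1/\lambda$ over $\mathcal O$. By $Xf$ we mean $X$ applied to the coefficients.

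Given $\alpha,\beta\in\mathcal O(\lambda)$ and a current $f^p$ at each $p$, define
$$\Pi_p=\frac{\alpha\Phi^p_y+\beta\Phi^p_\lambda+f^p(\Phi^p)}{\Phi^p_x},\qquad \sigma=2\sum_p\operatorname{Res}_p\Pi_p\,d\lambda,\qquad P(\mu)=\sum_p\operatorname{Res}_p\frac{\Pi_p\,d\lambda}{\mu-\lambda}. \tag{13}$$
Thus $P\in\mathcal F(\lambda)$ has the same principal part as $\Pi_p$ at each finite $p$, and the same polynomial part at infinity. A tilde will denote the same objects built from the data $(X\alpha+4\beta,\ X\beta,\ Xf^p)$.

Differentiate (5) and (7) with respect to $y$ and $\lambda$, and use their invariance under the variations $f^p(\Phi)$ with constant coefficients. This gives
$$M_\lambda\Pi_p=2(\alpha v_y-\beta),\qquad Z_\lambda\Pi_p=2\alpha w_y+\tilde\Pi_p. \tag{14}$$
Since $M_\mu=M_\lambda+4(\lambda-\mu)D_x$ and $Z_\mu=Z_\lambda+4(\lambda-\mu)D_y$, taking residues yields
$$M_\lambda P=2(\alpha v_y-\beta-\sigma_x),\qquad Z_\lambda P=2(\alpha w_y-\sigma_y)+\tilde P. \tag{15}$$
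By (11) and (14), $\ell\Pi_p=\tilde\Pi_{p,x}-2\alpha_yv_y+2\beta_y$. The residues of a rational function sum to zero, so
$$\ell\sigma=\tilde\sigma_x. \tag{16}$$
Hence $\sigma$ is a symmetry whenever
$$X\alpha+4\beta=0,\qquad X\beta=0,\qquad Xf^p=0. \tag{17}$$
We now show that there are no others.

### 3.2. A test variation

Let $\mu$ be an indeterminate and let $S$ be a formal solution of
$$M_\mu S=0,\qquad Z_\mu S=0.$$
This system is compatible by (11). So the total derivatives act on the free $\mathcal F(\mu)$-module $\mathcal S$ with basis $D_x^lD_y^jS$, where $l=0,1,2$ and $j\ge0$. The *order* of an element of $\mathcal S$ is the largest $j$ that occurs in it.

The choice $\sigma=S$, $R_p=S/(2(\mu-\lambda))$ solves (12). We therefore have a derivation $\Delta:\mathcal F\to\mathcal S$, commuting with the total derivatives, such that
$$\Delta q=S,\qquad \Delta\Phi^p=\frac{S\,\Phi^p_x}{2(\mu-\lambda)}. \tag{18}$$

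The element $(y+4\mu t)S$ solves the same system as $S$. Let $\nu$ be the substitution $S\mapsto(y+4\mu t)S$ minus multiplication by $y+4\mu t$. It is $\mathcal F(\mu)$-linear, and $\nu(D_x^lD_y^jS)=jD_x^lD_y^{j-1}S$. Moreover
$$[\nu,D_x]=0,\qquad[\nu,D_y]=1,\qquad[\nu,D_t]=4\mu,\qquad\text{hence}\qquad[\nu,\ell]=-M_\mu. \tag{19}$$

**Lemma 1.**

(i) The equation $M_\lambda P=0$ has no nonzero solution in $\mathcal F(\lambda)$.

(ii) If $g\in\mathcal F$ and $\Delta g=0$, then $g$ depends only on $x,y,t$.

(iii) The kernel of $D_x$ in $\mathcal F$ is $\mathcal O$.

*Proof.* (i) We have $M_\lambda G=0$, and the leading coefficient of any Laurent solution at infinity is killed by $D_x$. By successive subtraction, every such solution is $cG$ with $c=\sum_{n\le d}c_n\lambda^n$ and $D_xc_n=0$.

After clearing denominators, a nonzero $P$ is a polynomial of some degree $d\ge0$. Then $c_d\neq0$, and the coefficient of $\lambda^{-1}$ gives $\sum_{n=-1}^dc_nG_{n+1}=0$. So the Wronskian of $G_0,\dots,G_{d+1}$ vanishes. This is impossible, because these are linearly independent differential polynomials in $v$.

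(ii) It suffices to show that the images under $\Delta$ of the coordinates other than $x,y,t$ are linearly independent over $\mathcal F$. Looking at terms of highest order reduces this to the coordinates with $j=0$.

The element $\Delta D_x^l\Phi^i_k$ has a pole only at $\mu=\lambda_i$. The pole has order $k+1$ and leading coefficient $\frac12D_x^l(S\Phi^i_{0,x})$. For $l=0,1,2$ these coefficients are independent. The images of the $J_n$ and $D_x^mv$ are polynomial in $\mu$. So no $\Phi$-coordinate occurs in a linear relation.

Now give $\mu$ weight 2 and $D_x^lS$ weight $l$. Up to nonzero constants, the terms of highest weight in $\Delta J_n$, $\Delta D_x^{2m}v$ and $\Delta D_x^{2m+1}v$ are $\mu^{n-1}S$, $\mu^mS_x$ and $\mu^mS_{xx}$. These are all distinct, which proves independence.

(iii) Let $g_x=0$, and suppose that $\Delta g$ is nonzero, of order $n$. Then $\nu^n\Delta g=e_0S+e_1S_x+e_2S_{xx}$ is nonzero and is killed by $D_x$. With $U=v-\mu$ we have $S_{xxx}=4US_x+2U_xS$, and so
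$$e_1=-e_{2,x},\qquad e_0=e_{2,xx}-4Ue_2,\qquad M_\mu e_2=0.$$
By (i) all three coefficients vanish, a contradiction. Hence $\Delta g=0$, and (ii) gives $g\in\mathcal O$. ∎

The functions $(\Phi^i_0)^m/\Phi^i_{0,x}$, $m=0,1,2$, are killed by $M_{\lambda_i}$ and have Wronskian 2. Lemma 1(iii) therefore gives
$$\ker M_{\lambda_i}=\big\{(c_0+c_1\Phi^i_0+c_2(\Phi^i_0)^2)/\Phi^i_{0,x}\ :\ c_m\in\mathcal O\big\}. \tag{20}$$

**Lemma 2.** If $P\in\mathcal F(\lambda)$, $\alpha,\beta\in\mathcal O(\lambda)$ and $M_\lambda P=2(\alpha v_y-\beta)$, then $\alpha=\beta=P=0$.

*Proof.* Expand at infinity. By (14) and Lemma 1,
$$PJ_x=\alpha J_y+\beta\Big(J_\lambda+\frac{J}{2\lambda}\Big)+c,$$
where $c$ has coefficients in $\mathcal O$. For large $n$ the left side does not depend on the coordinates $J_{n,y}$ and $J_n$. The derivatives of the right side with respect to them are $\alpha\lambda^{-n}$ and $(\frac12-n)\beta\lambda^{-n-1}$. So $\alpha=\beta=0$, and Lemma 1(i) gives $P=0$. ∎

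Write $V[\theta]=4\theta D_x+2\theta_x$.

**Lemma 3.** Let $H=e_0S+e_1S_x+e_2S_{xx}\in\mathcal S$.

(i) If $M_\mu H=V[\theta]S$ with $\theta\in\mathcal F(\mu)$, then $4\theta=-M_\mu(2e_1+e_{2,x})$.

(ii) If $M_\mu H=0$, then $H=e_0S$ with $e_0\in\mathcal O(\mu)$.

*Proof.* (i) Write $M_\mu H=r_0S+r_1S_x+r_2S_{xx}$, and let a prime denote $D_x$. Then
$$-r_2=e_2'''+3e_1''+3e_0'+8(Ue_2)',$$
$$-r_1=e_1'''+3e_0''+8Ue_1'+4U'e_1+12Ue_2''+18U'e_2'+8U''e_2 .$$
Hence $r_1-r_2'=-M_\mu(2e_1+e_2')$. By hypothesis $r_2=0$ and $r_1=4\theta$.

(ii) Let $\mu_0\in\mathbb C$ differ from all $\lambda_i(y_0,t_0)$. Enlarge the covering by the constant spectral parameter $\mu_0$, with new variables $\Phi_k$. Substitute $\mu=\mu_0$ and $S=1/\Phi_{0,x}$.

By (20) in the enlarged covering, $H=(c_0+c_1\Phi_0+c_2\Phi_0^2)S$ with $c_m\in\mathcal O$. Since $H$ does not depend on the coordinate $\Phi_0$, we get $H=c_0S$. Now $S$ and $S_x$ are independent coordinates on which the $e_m$ do not depend, and (5) gives $S_{xx}=S_x^2/(2S)+2US$. Hence $e_1(\mu_0)=e_2(\mu_0)=0$ and $e_0(\mu_0)\in\mathcal O$. This holds for infinitely many $\mu_0$, which proves the claim. ∎

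### 3.3. Solution of the determining equations

Let $\sigma\in\mathcal F$ be any solution of (10).

**Step 1. A rational identity.** Put $E=\Delta\sigma$ and $E_j=\nu^jE/j!$. Applying $\Delta$ to (10) gives
$$\ell E=4\sigma_{xy}S_x+2\sigma_yS_{xx}+4\sigma_xS_{xy}+2\sigma_{xx}S_y .$$
Applying $\nu$ repeatedly and using (19), we obtain
$$\ell E_1-M_\mu E_0=V[\sigma_x]S,\qquad \ell E_{j+1}=M_\mu E_j\quad(j\ge1). \tag{21}$$

Let $n$ be the order of $E$, with $n=0$ if $E=0$. If $n\ge1$, then $M_\mu E_n=0$. By Lemma 3(ii),
$$E_n=\alpha S,\qquad E_{n-1}=n\alpha S_y+H,$$
where $0\ne\alpha\in\mathcal O(\mu)$ and $H$ has order zero. If $n=0$, set $\alpha=0$ and $H=E$.

Define $\beta=-\frac14(\alpha_t-4\mu\alpha_y)$. By (11), $\ell(\alpha S)=-V[\beta]S$. Differentiating $M_\mu S=0$ in $y$ gives $M_\mu S_y=-V[v_y]S$.

Suppose $n\ge2$. Then (21) with $j=n-1$ becomes $M_\mu H=V[n\alpha v_y-\beta]S$. Lemma 3(i) and Lemma 2 force $\alpha=0$, a contradiction.

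Therefore $n\le1$, and the first equation of (21) becomes $M_\mu H=V[\alpha v_y-\beta-\sigma_x]S$. Apply Lemma 3(i) and rename $\mu$ as $\lambda$. We obtain $P\in\mathcal F(\lambda)$ with
$$M_\lambda P=2(\alpha v_y-\beta-\sigma_x),\qquad X\alpha+4\beta=0. \tag{22}$$

**Step 2. The currents.** For any choice of currents, (14) and (22) give $M_\lambda(P-\Pi_p)=-2\sigma_x$. Start with $f^p=0$.

If $P-\Pi_p$ has a pole at $p=\lambda_i$, its leading coefficient lies in $\ker M_{\lambda_i}$. By (20), a change of $f^p$ removes that term. After finitely many steps $P-\Pi_p$ is regular.

At infinity, a leading term $c\lambda^m$ with $m\ge0$ has $c_x=0$. It is removed by adding $c\lambda^m\sqrt\lambda$ to $f^\infty$. We reach $P-\Pi_\infty=c\lambda^{-1}+\cdots$ with $2c_x=\sigma_x$, and one more change of $f^\infty$ makes $c=\sigma/2$.

The residues of $P$ sum to zero. Hence $\sigma$ and $P$ are given by (13).

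**Step 3. Time dependence.** By (16), $\tilde\sigma_x=0$. Since $X\alpha+4\beta=0$, the first identity of (15) for the tilde data reads $M_\lambda\tilde P=-2X\beta$. Lemma 2 gives $X\beta=0$ and $\tilde P=0$.

So $Xf^p$ is regular at each finite $p$, and $Xf^\infty=\sqrt\lambda\,O(\lambda^{-1})$. The regular part of $f^{\lambda_i}$ does not affect $\sigma$. We choose its coefficients successively, by the Cauchy–Kovalevskaya theorem, so that $Xf^{\lambda_i}=0$.

Likewise, the coefficients $c_n$ with $n\le-2$ of $f^\infty=\sqrt\lambda\sum c_n\lambda^n$ do not affect $\sigma$. We choose them so that $c_{n,t}=4c_{n-1,y}$ for all $n$. Now (17) holds.

**Step 4. Rationality.** Put $z=y+4\lambda t$. Since $X\beta=0$, near a value of $\lambda$ that is not a pole we have $\beta=B(\lambda,z)$ with $B$ holomorphic. The function $B$ is rational along every line $z=y+4\lambda t$ with $(y,t)$ near $(y_0,t_0)$.

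Take $t_1\ne t_2$ near $t_0$. In the linear coordinates $z-4\lambda t_1$ and $z-4\lambda t_2$, the function $B$ is rational in each variable separately. By Hurwitz's theorem, a holomorphic function on a bidisc that is rational in each variable separately is rational [18, Ch. IX]. So $B$ is rational. The same argument applies to $\alpha+4t\beta$, which is also killed by $X$. Thus
$$\beta=B(\lambda,y+4\lambda t),\qquad \alpha=A(\lambda,y+4\lambda t)-4tB(\lambda,y+4\lambda t), \tag{23}$$
where $A$ and $B$ are rational functions of two variables.

We call the vector field $A\partial_z+B\partial_\lambda$ *admissible* if the functions (23) belong to $\mathcal O(\lambda)$, so that their finite poles lie among the $\lambda_i$. These functions always satisfy the first two equations of (17).

**Step 5. Uniqueness.** If the $\sigma$ of (13) vanishes, then (15) and Lemma 2 give $\alpha=\beta=P=0$. Then every $f^{\lambda_i}$ is regular, and $f^\infty=\sqrt\lambda\,O(\lambda^{-2})$.

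We have proved the main result.

**Theorem 1.** A function $\sigma\in\mathcal F$, of any order, is a nonlocal symmetry of (3) if and only if
$$\sigma=2\sum_{p\in\{\lambda_1,\dots,\lambda_N,\infty\}}\operatorname{Res}_p\frac{\alpha\Phi^p_y+\beta\Phi^p_\lambda+f^p(\Phi^p)}{\Phi^p_x}\,d\lambda, \tag{24}$$
where $\alpha,\beta$ are given by (23) for an admissible rational vector field $A\partial_z+B\partial_\lambda$, and the currents satisfy $Xf^p=0$. The vector field is determined by $\sigma$. So are the currents, modulo regular terms at the $\lambda_i$ and modulo $\sqrt\lambda\,O(\lambda^{-2})$ at infinity.

The currents at $\lambda_i$ give the squared eigenfunctions and their spectral derivatives. They contain arbitrary functions of one variable and exist for every $\lambda_i$.

The vector field is much more rigid. It can have a pole at $\lambda_i$ only if $c(\lambda_i,y+4\lambda_it)=0$ for an irreducible polynomial $c$, and only if all the roots of this equation are among the $\lambda_j$. In particular, **a transcendental spectral parameter contributes only the squared eigenfunctions and their spectral derivatives.**

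**Example 1.** For constant $\lambda_1$, the fields $\partial_z/(\lambda-\lambda_1)$, $\ z\partial_z/(\lambda-\lambda_1)$ and $\partial_\lambda/(\lambda-\lambda_1)$ give, up to a factor 2, the symmetries
$$\frac{\Phi_{0,y}}{\Phi_{0,x}},\qquad (y+4\lambda_1t)\frac{\Phi_{0,y}}{\Phi_{0,x}}+2tq_y,\qquad \frac{\Phi_1-4t\Phi_{0,y}}{\Phi_{0,x}} .$$

**Example 2.** Let $\lambda_1,\dots,\lambda_N$ be all the roots of $c(\lambda,y+4\lambda t)=0$, assumed simple. The field $(c_\lambda\partial_z-c_z\partial_\lambda)/c$ gives the symmetry $2\sum_i\Phi^i_{0,y}/\Phi^i_{0,x}$.

This can be checked independently. From (6) and (11) one finds $\ell(\Phi^i_{0,y}/\Phi^i_{0,x})=2\lambda_{i,yy}$. So the sum is a symmetry exactly when $\sum_i\lambda_{i,yy}=0$. This is the Reiss relation, which characterizes the branches of an algebraic curve [19].

Theorem 1 also settles the problem in smaller systems. The degree of a rational function below is the degree of its numerator minus that of its denominator.

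**Corollary.**

(a) The symmetry (24) depends only on $x,y,t$, the derivatives of $q$ and the $\Phi$-coordinates if and only if $\deg A\le1$ and $\deg B\le1$. It is local if and only if, in addition, $A$ and $B$ are polynomials and the $f^{\lambda_i}$ are regular.

(b) Consider the closed system of [8], formed by $q$, one eigenfunction $\psi\neq0$ at $\lambda=0$, and the potential $\phi$ with $\phi_x=\psi^2$. Every symmetry of (3) that depends on these variables and their derivatives, of any order, is a local symmetry plus $F(y)\psi^2$.

*Proof.* (a) We have
$$\frac{\partial\sigma}{\partial J_{n,y}}=2\operatorname{Res}_\infty\alpha\lambda^{-n}G\,d\lambda,\qquad \frac{\partial\sigma}{\partial J_n}=(1-2n)\operatorname{Res}_\infty\beta\lambda^{-n-1}G\,d\lambda .$$
If $\alpha$ has degree $d\ge2$ in $\lambda$, then $\sigma$ depends on the nonlocal coordinate $J_{d+1,y}$. If $\beta$ has degree $d\ge2$, then $\sigma$ depends on the nonlocal coordinate $J_d$.

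Otherwise $\alpha=\alpha_1\lambda+\alpha_0+O(\lambda^{-1})$, and similarly for $\beta$. This is equivalent to $\deg A,\deg B\le1$. By (8), the contribution of infinity is then the local function
$$\tfrac14\alpha_1q_t+\alpha_0q_y-\tfrac12\beta_1(q+xv)-\beta_0x-2\sum_{n\ge0}c_{n-1}G_n,$$
where $f^\infty=\sqrt\lambda\sum c_n\lambda^n$. The last assertion follows from Theorem 1 with $N=0$ and uniqueness.

(b) Take $N=1$ and $\lambda_1=0$. Then
$$\psi=\Phi_{0,x}^{-1/2},\qquad \phi=(\psi_x\psi_\lambda-\psi\psi_{x\lambda})\big|_{\lambda=0}=\frac{(\Phi_{1,x}/\Phi_{0,x})_x}{2\Phi_{0,x}} .$$
The potential of [8] is $-\phi/(2\rho)$. These variables and their derivatives do not involve the coordinates $\Phi_k$ and $\Phi_{k,y}$. Therefore, for all $k\ge0$,
$$\operatorname{Res}_0\frac{\alpha\lambda^k}{\Phi_x}\,d\lambda=0,\qquad \operatorname{Res}_0\frac{k\beta\lambda^{k-1}+(f_1+2f_2\Phi)\lambda^k}{\Phi_x}\,d\lambda=0 .$$
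The Taylor coefficients of $1/\Phi_x$ and $\Phi/\Phi_x$ are linearly independent over $\mathcal O$. So $k=0$ shows that $\alpha,f_1,f_2$ are regular, and $k=1$ shows that $\beta$ is regular.

By (a), $\sigma$ is a local symmetry plus $2\operatorname{Res}_0(f_0/\Phi_x)\,d\lambda$. The substitution $\Phi\mapsto(1+s\lambda)\Phi$ fixes $\psi$ and $\phi$, so $\operatorname{Res}_0(\lambda f_0/\Phi_x)\,d\lambda=0$. Hence $f_0$ has at most a simple pole. Its residue is independent of $t$, because $Xf_0=0$. ∎

In the variables of (1), the nonlocal term in (b) is $F(y-\int b\,dt)\,\psi^2$.

## 4. Localization of the nonlocal symmetries

A symmetry of the covering is a vector field with coefficients in $\mathcal F$ that kills $x,y,t$ and commutes with the total derivatives. To localize $\sigma$ is to find such a field with $\delta q=\sigma$.

Take data as in Theorem 1 and put $R_p=\Pi_p-P$. This series is regular at each finite $p$. By the residue theorem, $R_\infty=-\sigma/(2\lambda)+O(\lambda^{-2})$. Subtracting (15) from (14) gives exactly (12). With $\xi=\alpha D_y+\beta\partial_\lambda$, we obtain the symmetry
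$$\delta q=\sigma,\qquad \delta\Phi^p=\xi\Phi^p+f^p(\Phi^p)-P\,\Phi^p_x. \tag{25}$$
It vanishes only for zero data, by Step 5.

Conversely, let $\delta$ be any symmetry of the covering. By Theorem 1 we may subtract a field (25) and assume $\delta q=0$. Then (12) gives $M_\lambda R_p=Z_\lambda R_p=0$. Applying (20) and Lemma 1 term by term, we get $R_p=f^p(\Phi^p)/\Phi^p_x$ with $Xf^p=0$. These currents are regular at the $\lambda_i$, and $f^\infty=\sqrt\lambda\,O(\lambda^{-2})$. So $\delta$ is again of the form (25), with $P=0$.

To compute the commutator of two such fields, put
$$\mathfrak d_j=\delta_j-\xi_j+P_jD_x,\qquad W_j=-\xi_j+f_j(\Phi)\partial_\Phi,\qquad j=1,2.$$
Then $\mathfrak d_j\Phi=f_j(\Phi)$ at each $p$, and
$$[\mathfrak d_1,\mathfrak d_2]=[\delta_1,\delta_2]+[\xi_1,\xi_2]+P_3D_x,\qquad P_3=\mathfrak d_1P_2-\mathfrak d_2P_1\in\mathcal F(\lambda).$$
Write $[W_1,W_2]=-\xi_3+f_3(\Phi)\partial_\Phi$. Applying the last identity to $\Phi$ gives
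$$[\delta_1,\delta_2]\Phi=\xi_3\Phi+f_3(\Phi)-P_3\Phi_x .$$
The left side divided by $\Phi_x$ is regular at each $\lambda_i$ and vanishes at infinity. So $P_3$ is the function that (13) assigns to $(\xi_3,f_3)$. This proves the following theorem.

**Theorem 2.** Every nonlocal symmetry in $\mathcal F$ is localized by (25), and every symmetry of the covering has this form. The map $-\xi+f(\Phi)\partial_\Phi\mapsto\delta$ is a Lie algebra isomorphism from
$$\mathfrak V\ltimes\Big(\bigoplus_{i=1}^N\mathfrak{sl}_2\otimes\mathcal K_{\lambda_i}\ \oplus\ \sqrt\lambda\,\mathcal K_\infty\Big)$$
onto the full symmetry algebra. Here $\mathfrak V$ is the algebra of admissible rational vector fields, $\mathcal K_p$ is the ring of Laurent series at $p$ over $\mathcal O$ that are killed by $X$, and the last summand is abelian.

The simplest current already closes on finitely many fields. Take $f=C/(\lambda-\lambda_1)+\cdots$, so that $C_t=4(\lambda_1C)_y$. The function $\psi=(C/\Phi_{0,x})^{1/2}$ and its potential satisfy
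$$\begin{aligned}\psi_{xx}&=(v-\lambda_1)\psi,&\psi_t&=4\lambda_1\psi_y+2\lambda_{1,y}\psi+2w\psi_x-w_x\psi,\\ \phi_x&=\psi^2,&\phi_t&=4\lambda_1\phi_y+2w\psi^2-4(\psi\psi_{xy}-\psi_x\psi_y).\end{aligned} \tag{26}$$
Substitution into the linearized equations shows that $\delta q=-2\psi^2$, $\delta\psi=-\phi\psi$, $\delta\phi=-\phi^2$ is a point symmetry of (3) and (26). Solving the initial value problem gives the finite transformation
$$\bar q=q-\frac{2s\psi^2}{1+s\phi},\qquad \bar\psi=\frac{\psi}{1+s\phi},\qquad \bar\phi=\frac{\phi}{1+s\phi}. \tag{27}$$
This is the binary Darboux transformation. The case $\lambda_1=0$ is the one considered in [8].

## 5. Symmetry reduction and exact solutions of the variable coefficient SWW equation

By Theorem 1 and (15), a solution on which any symmetry in $\mathcal F$ vanishes satisfies
$$M_\lambda P=2(\alpha v_y-\beta),\qquad Z_\lambda P=2\alpha w_y,$$
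with $P$ rational in $\lambda$ and $\alpha,\beta$ as in (23). All symmetry reductions in the Lax covering therefore have this form.

As an illustration, we apply (27) to a cnoidal wave. This combines the classical soliton on a cnoidal wave [20] with the moving eigenvalue of [9].

Let $\wp$, $\zeta$ and $\sigma_W$ be the Weierstrass functions with real half-period $\omega$ and imaginary half-period $\omega'$. The function $\Sigma(r)=e^{-\zeta(\omega')r}\sigma_W(r+\omega')/\sigma_W(\omega')$ is positive for real $r$. With $r=x+ky+lt$, put
$$q_0=-2\,\Sigma'(r)/\Sigma(r)+\tfrac12ly .$$
Then $v=2\wp(r+\omega')$ and $w=kv+l/2$. Since $v_{xxx}=6vv_x$, this is a solution of (3).

Choose a bounded smooth function $\Lambda$ with $\sup\Lambda<-\wp(\omega)$, and a smooth function $C_0>0$. Define $z(y,t)$, $\lambda_1$, $\gamma\in(0,\omega)$ and $C$ by
$$z=y+4t\Lambda(z),\qquad \lambda_1=\Lambda(z)=-\wp(\gamma),\qquad C=C_0(z)\,z_y\,e^{-4k\wp'(\gamma)t},$$
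and put
$$\phi=C\,\frac{\Sigma(r+2\gamma)}{\Sigma(r)}\,e^{-2\zeta(\gamma)r}.$$

Comparing zeros and poles shows that $\phi_x=\psi^2$, where $\psi$ is $C^{1/2}$ times a function of $\gamma$ times the Lamé solution $\Sigma(r+\gamma)e^{-\zeta(\gamma)r}/\Sigma(r)$. The addition formula for $\zeta$ gives
$$(2v+4\lambda_1)\psi_x-v_x\psi=-2\wp'(\gamma)\psi .$$
So the equation for $\psi_t$ in (26) reduces to
$$(\partial_t-4\lambda_1\partial_y)\ln C=4\lambda_{1,y}-4k\wp'(\gamma),$$
which holds for our $C$. In the equation for $\phi_t$, the difference of the two sides is then independent of $x$. Like $\phi$, it decays exponentially as $x\to+\infty$, so it is zero.

Now (27) with $s=1$ gives
$$q=-2\,\partial_x\ln\Big[\Sigma(r)+C\,\Sigma(r+2\gamma)\,e^{-2\zeta(\gamma)r}\Big]+\tfrac12ly. \tag{28}$$
Through (2), this solves (1) for arbitrary $a(t)$ and $b(t)$. It describes a soliton on a cnoidal wave, with size and position governed by the two free functions $\Lambda$ and $C_0$. It is real and smooth on the whole $(x,y)$-plane as long as $4t\Lambda'<1$ everywhere.

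## 6. Discussion and summary

We have classified the nonlocal symmetries of the variable coefficient SWW equation in its Lax covering, with no restriction on the order. Each one is given by the residue formula (24), and each one is localized by (25). The full symmetry algebra is a semidirect product of rational plane vector fields with current algebras.

In the closed system of [8], the squared eigenfunction is the only nonlocal symmetry, up to a functional factor. Families of a different kind appear once the second eigenfunction is included. At a moving spectral parameter they exist exactly when the parameter is algebraic and all its conjugate branches are included.

The classification concerns holomorphic germs on the covering (9), with $a$ and $b$ held fixed. We have not treated coverings unrelated to the Lax pair, or the finite transformations generated by general rational vector fields.
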